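\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\chain}{\textsc{chain}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\EE}{\mathbb{E}}

\title{Graph Coloring via Degeneracy Requires\\ Polynomially Many Streaming Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ can be $(\Delta+1)$-colored in one semi-streaming pass. A graph of degeneracy $\kappa$ has a $(\kappa+1)$-coloring, and one pass is known to be too few to find it. For simple graphs, however, it was open whether even two passes suffice.

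We prove that semi-streaming $(\kappa+1)$-coloring requires $\tOm(\min\{\kappa,\sqrt n\})$ passes, where $n$ is the number of vertices. More generally, a $p$-pass algorithm needs $\tOm(\min\{n\kappa/p,\,n^2/p^2\})$ bits of space. Thus, with polylogarithmically many passes, storing the entire graph is optimal up to logarithmic factors. These bounds hold even if $\kappa$ is given in advance and the edges arrive in uniformly random order. The proof turns any Boolean circuit with table lookups into a graph whose degeneracy and chromatic number both record the circuit's output. The graph has far fewer vertices than the tables have entries.
\end{abstract}

\section{Introduction}

The greedy algorithm gives two classical bounds on the chromatic number $\chi$ of a graph. Run in an arbitrary order, it uses at most $\Delta+1$ colors, where $\Delta$ is the maximum degree. Run in a well-chosen order, it uses at most $\kappa+1$ colors, where $\kappa \le \Delta$ is the \emph{degeneracy}. Both versions are sequential, and a basic question for massive graphs is whether their guarantees can be met in some other way.

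For the first bound the answer is yes. Assadi, Chen, and Khanna~\cite{ACK19a} find a $(\Delta+1)$-coloring in one pass over the edges using $\tO(n)$ bits, which is called \emph{semi-streaming} space.\footnote{The notations $\tO(\cdot)$ and $\tOm(\cdot)$ suppress factors polylogarithmic in $n$.} Bera, Chakrabarti, and Ghosh~\cite{BCG19} took up the second bound. They obtained $\kappa+o(\kappa)$ colors in one semi-streaming pass, and showed that $\kappa+1$ colors in one pass cost $\Omega(n^2)$ bits. They then asked whether more passes help, and answered no for streams in which an edge may be repeated. Their argument depends on the repetitions. For simple graphs the question has remained open: Ghosh and Janfaza~\cite{GJ26} recently noted that they know of no multi-pass lower bound, and of no $o(n)$-pass semi-streaming algorithm.

In this work, we show that polynomially many passes are necessary.

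\subsection{Our Results and Techniques}

\mypar{Lower Bounds}
Our main result, Theorem~\ref{thm:main}, says that a randomized $p$-pass algorithm for $(\kappa+1)$-coloring simple graphs needs
\[
  \tOm\left(\min\left\{\frac{n\kappa}{p},\ \frac{n^2}{p^2}\right\}\right)
\]
bits of space. In particular, a semi-streaming algorithm needs $\tOm(\sqrt n)$ passes. The algorithm may be told $\kappa$, may use unbounded time, and need only succeed on a uniformly random ordering of the edges. Table~\ref{table:results} compares this with earlier work.

\begin{table}[hbt]
\centering\small
\begin{tabular}{l l c c}
\toprule
{\bf Problem} & {\bf Stream} & {\bf Semi-Streaming Passes} & {\bf Source}\\
\midrule
$(\Delta+1)$-coloring & worst-case order & $1$ & \cite{ACK19a}\\
$(\kappa+o(\kappa))$-coloring & worst-case order & $1$ & \cite{BCG19}\\
\midrule
$(\kappa+1)$-coloring & worst-case order, repeated edges & $\tOm(n)$ & \cite{BCG19}\\
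$(\kappa+1)$-coloring & worst-case order & at least $2$ & \cite{BCG19}\\
$(\kappa+1)$-coloring & random order & $\tOm(\sqrt n)$ & this paper\\
\midrule
computing $\kappa$ & worst-case order & $\tOm(n^{1/3})$ & \cite{AGL+24}\\
computing $\kappa$ & random order & $\tOm(\sqrt n)$ & this paper\\
\bottomrule
\end{tabular}
\caption{Our lower bounds and the closest earlier results. Edges do not repeat, except in the third row.}
\label{table:results}
\end{table}

The bound is tight, up to logarithmic factors, whenever $p$ is polylogarithmic, because the whole graph fits in $\tO(n\kappa)$ bits. For $p \le n/\kappa$, it says that the number of passes times the space must reach the size of the input. No reduction from two-party communication can prove more than that.

The same bound holds for the decision problem, introduced in~\cite{BCG19}, of telling graphs with degeneracy at most $d$ from graphs with chromatic number at least $d+2$. So it also holds for computing the degeneracy.

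\mypar{The Embedding}
A lower bound for computing $\kappa$ does not imply one for coloring. A coloring algorithm need not learn $\kappa$, and a graph whose degeneracy is hard to compute may be easy to color with far fewer colors. We need graphs on which the bound $\chi\le\kappa+1$ is tight and the common value is hard to find.

Our main tool is the Embedding Theorem (Theorem~\ref{thm:embed}), which builds such graphs from circuits. Each gate becomes a triangle, and two processes run on the resulting graph. \emph{Forced colors} propagate through the true gates, and end in a conflict if the output is true. \emph{Deletions of low-degree vertices} propagate through the false gates, and unravel the whole graph if the output is false.

Ordinary gates produce a sparse description, which a streaming algorithm could store. We therefore also implement lookups into a $k\times W$ table using only $O(k+W)$ vertices. The obstacle is that a row of the table has many neighbors, so it cannot simply be deleted when it is false. We arrange that all columns but the addressed one are deleted first.

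\mypar{The Hard Function}
We embed a chain of $\Theta(p)$ stages of lookups, in which each stage computes the addresses for the next. Every stage reads $\Theta(\log n)$ tables and takes the XOR of the results. To skip a stage, an algorithm must have prefetched all of these cells, which is very unlikely unless it has read most of that stage's tables. This gives a lower bound proportional to the \emph{total} size of the tables. We prove it for query algorithms and transfer it to communication with a known lifting theorem.

\mypar{What Remains Open}
We do not have a matching algorithm when $p$ is polynomial. The semi-streaming pass complexity now lies between $\tOm(\sqrt n)$ and the trivial $O(n)$. Our construction also says nothing about $\kappa+2$ colors.

\subsection{Related Work and Comparisons}

\mypar{Coloring in Streams}
One semi-streaming pass also suffices for $\Delta$-coloring~\cite{AKM22}, and Flin and Halld\'orsson~\cite{FH26} treat $(\Delta-1)$-coloring. Ghosh and Janfaza~\cite{GJ26} color a directed acyclic graph of maximum outdegree $d$ with $d+1$ colors in $n^{1/2+o(1)}$ semi-streaming passes. Their input includes the orientation. In our instances, finding a suitable orientation is part of the difficulty, so our bound does not apply to their problem.

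\mypar{Polynomial Pass Lower Bounds}
Assadi, Chen, and Khanna~\cite{ACK19b} introduced hidden pointer chasing and used it to prove polynomial pass lower bounds. The work closest to ours is that of Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay~\cite{AGL+24}, who extended this approach to obtain $\tOm(n^{1/3})$ passes for degeneracy and $k$-cores. We follow their plan of simulating a sequential computation by vertex deletions. That such deletions can evaluate circuits goes back to Anderson and Mayr~\cite{AM84}. The new requirement here is that the chromatic number must follow the same computation.

\mypar{Sources of the Techniques}
Encoding color lists by a palette clique is standard, and forcing a color with a triangle is familiar from NP-completeness proofs~\cite{GJS76}. Our hard function is a form of pointer chasing~\cite{NW93}. Taking the XOR of many lookups is the idea behind Maurer's bounded-storage cipher~\cite{Mau92}, and our query argument resembles the usual proof that hash chains are sequential (see~\cite{MMV11}). We use the lifting theorem of Chattopadhyay, Filmus, Koroth, Meir, and Pitassi~\cite{CFK+21} as a black box. Deriving random-order bounds from a random partition of the input follows Chakrabarti, Cormode, and McGregor~\cite{CCM08}.

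\section{Preliminaries}

All graphs are simple, logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. The degeneracy $\kappa(G)$ is the least $d$ for which the vertices of $G$ can be deleted one at a time so that each has at most $d$ remaining neighbors when it is deleted. The following facts are immediate from this definition.

\begin{fact}\label{fact:basic}
Every graph satisfies $\chi(G)\le\kappa(G)+1$. Adding one edge to a graph increases its degeneracy by at most one. \qed
\end{fact}

A $p$-pass \emph{random-order} algorithm reads the edges of an $n$-vertex graph $p$ times, in a uniformly random order that is the same in every pass. For every admissible graph, it must succeed with probability at least $2/3$ over the order and its own coins. We charge it for memory, but not for time or random bits. An algorithm for worst-case orders is a special case.

It is convenient to describe our graphs using color lists.

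\begin{definition}\label{def:palette}
Let $H$ be a graph with lists $\Lambda(v)\subseteq[d+1]$. The graph $H^+$ is obtained by adding a clique on new vertices $q_1,\ldots,q_{d+1}$, and joining each $v\in V(H)$ to every $q_i$ with $i\notin\Lambda(v)$. We call $H$ \emph{peelable} if its vertices can be deleted one at a time so that each $v$ has fewer than $|\Lambda(v)|$ remaining neighbors in $H$ when it is deleted.
\end{definition}

\begin{lemma}\label{lem:lists}
If $H$ has no proper coloring from its lists, then $\chi(H^+)\ge d+2$. If $H$ is peelable, then $\kappa(H^+)=d$ and $\chi(H^+)=d+1$.
\end{lemma}
\begin{proof}
In a proper $(d+1)$-coloring of $H^+$, we may name the colors so that $q_i$ gets color $i$. The restriction to $H$ then respects the lists. This proves the first claim.

For the second, delete $V(H)$ in peeling order and then delete the clique. When $v\in V(H)$ is deleted, it has at most $(d+1-|\Lambda(v)|)+(|\Lambda(v)|-1)=d$ neighbors. Hence $d+1\le\chi(H^+)\le\kappa(H^+)+1\le d+1$.
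\end{proof}

A \emph{parallel decision tree} accesses its input in rounds. In each round it queries a set of bits, chosen according to the answers from earlier rounds. Its \emph{depth} is the maximum number of rounds, and its \emph{query complexity} is the maximum total number of queries. The number of rounds of a two-party protocol is its number of messages.

Let $\IP_b\colon\bits^b\times\bits^b\to\bits$ be the inner product modulo $2$, and let $\IP_b^N$ apply it to each of $N$ pairs of blocks. Since $\IP_b$ has discrepancy at most $2^{-b/2}$, the randomized lifting theorem of~\cite[Section~5]{CFK+21} gives the following.

\begin{fact}[Round-preserving lifting~\cite{CFK+21}]\label{fact:lift}
There is a constant $c_0$ such that the following holds for all $N\ge2$ and $b\ge c_0\log N$. Let $\Pi$ be a public-coin protocol on inputs $x,y\in(\bits^b)^N$ that uses $R$ rounds and communicates $C\le 2bN$ bits. Then there is a randomized parallel decision tree of depth $O(R)$ and query complexity $O(C/b+1)$ with this property. On every input $z\in\bits^N$, its output is within statistical distance $2^{-\Omega(b)}$ of the transcript of $\Pi$ on a uniformly random pair $(x,y)$ with $\IP_b^N(x,y)=z$. \qed
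\end{fact}

\section{A Framework for Encoding Circuits as Coloring Problems}

\subsection{The Embedding Theorem and its Application}

\begin{definition}
Let $2\le k\le W$ be powers of two. A \emph{$(k,W)$-lookup circuit} is a Boolean circuit with one output and two kinds of gates. The \emph{ordinary} gates are constants, NOT gates, and AND and OR gates of fan-in two. A \emph{lookup} gate has its own table $T\in\bits^{k\times W}$. It reads an address $(i,j)\in[k]\times[W]$, in binary, from its input wires and outputs $T[i,j]$. The tables form the input to the circuit.
\end{definition}

\begin{theorem}[Embedding Theorem]\label{thm:embed}
Fix a $(k,W)$-lookup circuit with $m$ ordinary gates and $h$ lookup gates, and an integer $d\ge k+2$. To each setting of the tables one can associate a simple graph $G$, on a fixed set of $d+1+O(m+hW)$ vertices, with the following properties.
\begin{enumerate}[label=(\roman*)]
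\item The edge set of $G$ is the disjoint union of a fixed set of edges and, for each table entry, two edges that depend on that entry alone.
\item If the circuit outputs $0$, then $\kappa(G)=d$ and $\chi(G)=d+1$.
\item If the circuit outputs $1$, then $\kappa(G)=d+1$ and $\chi(G)=d+2$.
\end{enumerate}
When $h=0$, it suffices that $d\ge3$.
\end{theorem}

A $(\kappa+1)$-coloring of $G$ therefore reveals the output of the circuit. Each lookup gate costs $O(W)$ vertices but holds $kW$ bits, and this ratio drives the streaming bound.

The case $h=0$ already has a consequence for parallel algorithms.

\begin{corollary}
Unless $\mathrm{P}=\mathrm{NC}$, no NC algorithm properly $4$-colors every graph of degeneracy $3$.
\end{corollary}
\begin{proof}
Take an instance of the P-complete circuit value problem and apply Theorem~\ref{thm:embed} with $d=3$. The construction below consists of local replacements and binary trees, so it can be done in NC. Run the coloring algorithm on $G$, within its resource bounds. The result is a proper $4$-coloring if and only if the circuit outputs $0$.
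\end{proof}

\subsection{Proof of the Embedding Theorem}

We go through an intermediate kind of monotone circuit that translates directly into a graph.

\begin{definition}
A \emph{tinted circuit} is a directed acyclic graph of gates, without parallel arcs, that has a designated output gate $o$ with no successors. Each gate $g$ has a \emph{tint} $c(g)\in[d-1]$ and a set of \emph{demands} $D(g)\subseteq[d-1]$. The gate $g$ is \emph{true} if every element of $D(g)$ is the tint of some true input of $g$, and is \emph{false} otherwise.
\end{definition}

\mypar{From Tinted Circuits to Graphs}
Reserve the two colors $\alpha=d$ and $\beta=d+1$. Given a tinted circuit, build a graph $H$ as follows. For each gate $g$, create a triangle on vertices $x_g,a_g,y_g$ with lists
\[
  \Lambda(x_g)=\{\alpha,\beta\}\cup D(g),\qquad
  \Lambda(a_g)=\{\alpha,\beta\},\qquad
  \Lambda(y_g)=\{\alpha,\beta,c(g)\}.
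\]
For each arc $u\to g$, add the edge $\{y_u,x_g\}$. Finally, \emph{remove $c(o)$ from the list of $y_o$}.

\begin{lemma}\label{lem:force}
If $o$ is true, then $H$ has no proper coloring from its lists.
\end{lemma}
\begin{proof}
Suppose it has one. We show, in topological order, that $y_g$ gets color $c(g)$ for every true gate $g$. By induction, each color in $D(g)$ appears on a neighbor $y_u$ of $x_g$. So $x_g$ gets $\alpha$ or $\beta$, and $a_g$ gets the other one. This leaves only $c(g)$ for $y_g$. Taking $g=o$ gives a contradiction.
\end{proof}

Next we consider deleting gates, where deleting a gate means deleting its triangle from $H$. The sets $D(g)$ do not change as gates are deleted.

\begin{lemma}\label{lem:peel}
In each of the following two situations, the three vertices of $g$ can be deleted in accordance with Definition~\ref{def:palette}.
\begin{enumerate}
\item[(F)] The gate $g$ has fewer than $|D(g)|$ remaining inputs and at most two remaining successors.
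\item[(B)] The gate $g\ne o$ has at most $|D(g)|+1$ remaining inputs and no remaining successors.
\end{enumerate}
If $c(o)$ is put back in the list of $y_o$, then (B) also applies to $o$.
\end{lemma}
\begin{proof}
For (F), delete $x_g$, then $a_g$, then $y_g$. Their degrees at deletion are at most $|D(g)|+1$, $1$, and $2$, while their lists have sizes $|D(g)|+2$, $2$, and $3$. If $g=o$, then $y_o$ has a list of size $2$ but has degree $0$ at deletion.

For (B), delete $y_g$, then $a_g$, then $x_g$. Their degrees at deletion are at most $2$, $1$, and $|D(g)|+1$, while their lists have sizes $3$, $2$, and $|D(g)|+2$.
\end{proof}

\mypar{From Lookup Circuits to Tinted Circuits}
We use the following \emph{basic gates}. Any of them can be given any tint, and we use tint $1$ unless another is specified.
\begin{itemize}[itemsep=0pt]
\item The constant true has no inputs and $D=\varnothing$.
\item The constant false has no inputs and $D=\{1\}$.
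\item A copy of a gate $u$ has the single input $u$ and $D=\{c(u)\}$.
\item An OR gate has two inputs, both of tint $1$, and $D=\{1\}$.
\item An AND gate has one input of tint $1$, one of tint $2$, and $D=\{1,2\}$.
\end{itemize}
We supply the required tints by inserting a fresh copy gate on each wire that enters an AND or OR gate.

Represent every gate of the lookup circuit by two \emph{rails}, where rail $\sigma\in\bits$ is true exactly when the gate has value $\sigma$. A NOT gate swaps the rails. The other ordinary gates need $O(1)$ basic gates each, by De~Morgan's laws.

Now consider a lookup gate with table $T$, and let $(i^*,j^*)$ be the address it receives. From the rails of the address, compute signals
\[
  P_i=[\,i\ne i^*\,]\quad(i\in[k]),\qquad\qquad Q_j=[\,j=j^*\,]\quad(j\in[W]).
\]
This takes $O(W)$ basic gates. For the $Q_j$, use one AND gate for each binary prefix of a column index. For the $P_i$, use one OR gate for each binary prefix of a row index. Then, separately for each $\sigma\in\bits$, create these gates.
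\begin{itemize}[itemsep=0pt]
\item For $j\in[W]$, a \emph{selector} $s_j$, which is a copy of $Q_j$ with tint $k+1$.
\item For $i\in[k]$, a \emph{row} $u_i$, which is a copy of $P_i$ with tint $i$.
\item For $i\in[k]$, a \emph{twin} $u_i'$, which is the constant true with tint $i$.
\item For $j\in[W]$, a \emph{column} $v_j$ with $D(v_j)=[k+1]$. Its inputs are $s_j$ and, for each $i\in[k]$, the twin $u_i'$ if $T[i,j]=\sigma$, or the row $u_i$ if $T[i,j]\ne\sigma$.
\end{itemize}
We call these rows, twins, and columns a \emph{block}. The only false row of the block is $u_{i^*}$, and the only true selector is $s_{j^*}$. Hence $v_j$ is true exactly when $j=j^*$ and $T[i^*,j^*]=\sigma$. A binary tree of OR gates over the columns therefore computes rail $\sigma$ of the lookup gate.

Let $o$ be a fresh copy of rail $1$ of the circuit's output. Finally, insert binary trees of copy gates so that every gate other than a row or a twin has at most two successors. There are $O(m+hW)$ arcs apart from those leaving rows and twins, so the finished circuit has $O(m+hW)$ gates. All tints lie in $[k+1]\subseteq[d-1]$, and only tints $1$ and $2$ are used when $h=0$. Note that every gate $g$ has at most $|D(g)|+1$ inputs.

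\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $H$ be the graph of this tinted circuit and put $G=H^+$. The lists do not depend on the tables. Each table entry decides exactly one arc in each of two blocks, and all other arcs are fixed. This proves~(i).

For~(ii), suppose that $o$ is false. By Lemma~\ref{lem:lists}, it is enough to show that $H$ is peelable.

We first delete all the false gates using rule (F). Go through the circuit in a topological order in which the gates of each block are consecutive. Consider a false gate $g$ outside the blocks. It is a basic gate with at most two successors, and its false inputs have already been deleted. A false constant, copy, or OR gate thus has no remaining inputs, and a false AND gate has at most one. In every case, fewer than $|D(g)|$ inputs remain, so (F) applies.

When we reach a block, we delete its false gates in three steps.
\begin{enumerate}[itemsep=0pt]
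\item Delete each column $v_j$ with $j\ne j^*$. Its selector is false and has been deleted, so it has $k<|D(v_j)|$ remaining inputs. It has at most two successors.
\item Delete the row $u_{i^*}$. Its input is false and has been deleted. After the first step, its only possible remaining successor is $v_{j^*}$.
\item If $v_{j^*}$ is false, delete it. In this case $u_{i^*}$ was one of its inputs, so it has $k$ remaining inputs. It has at most two successors.
\end{enumerate}
Once all false gates are gone, so is $o$. We delete the remaining gates in reverse topological order using rule (B). Hence $H$ is peelable.

For~(iii), suppose that $o$ is true. Lemmas~\ref{lem:force} and~\ref{lem:lists} give $\chi(G)\ge d+2$. Putting $c(o)$ back in the list of $y_o$ removes a single edge from $G$. After this change, rule (B) deletes every gate in reverse topological order, so the smaller graph has degeneracy $d$. By Fact~\ref{fact:basic}, $d+2\le\chi(G)\le\kappa(G)+1\le d+2$.
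\end{proof}

\section{A Hard Function Made of Lookups}

\begin{definition}[$\chain$ problem]
Let $r,\ell\ge1$, let $M$ be a power of two, and put $L=\ell\log M$. A \emph{state} is a tuple $z=(z^{(1)},\ldots,z^{(\ell)})\in[M]^\ell$, which we identify with a string in $\bits^L$. The input consists of $r$ \emph{stages}. Stage $j$ has $\ell$ tables $T_{j,1},\ldots,T_{j,\ell}$, each with $M$ \emph{cells} of $L+1$ bits. Starting from a fixed state $z_1$, define states $z_{j+1}$ and bits $e_j$ by
\[
  (z_{j+1},e_j)=\bigoplus_{i=1}^{\ell}T_{j,i}\big[z_j^{(i)}\big]\qquad(j\in[r]).
\]
The value of $\chain$ is $e_1\oplus\cdots\oplus e_r$. Its input length is $N=r\ell M(L+1)$.
\end{definition}

We call the $r\ell$ cells that appear in this recurrence the \emph{path cells}. The function is easy to evaluate with $r$ rounds of queries. We show that halving the number of rounds forces an algorithm to read a constant fraction of all the cells.

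\subsection{Query Model}

\begin{lemma}\label{lem:query}
Suppose $\ell\ge7\log r+14$. A deterministic algorithm that reads at most $r\ell M/8$ cells, in at most $r/2$ rounds, computes $\chain$ on a uniformly random input with probability at most $0.51$.
\end{lemma}
\begin{proof}
We may assume that no cell is read twice. Let $\mathcal E$ be the event that all the path cells are read. Outside $\mathcal E$, flip the last bit of the first unread path cell. This changes neither the states $z_j$ nor the run of the algorithm, but it flips the value of $\chain$. The map is an involution, so the algorithm is correct on exactly half of the inputs outside $\mathcal E$. It remains to prove that $\Pr[\mathcal E]\le0.01$.

Call a stage \emph{light} if at most half of its $\ell M$ cells are ever read. Fewer than $r/4$ stages fail to be light, so there are more light stages than rounds. If $\mathcal E$ occurs, then there are two light stages $j<j'$ whose last path cells are read in the same round $t$. Thus $\mathcal E$ is contained in the union, over $j<j'$ and $t$, of the events $\mathcal E_{j,j',t}$ that all three of the following hold.
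\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Some path cell of stage $j$ is not read before round $t$.
\item At most half of the cells of stage $j'$ are read in rounds $1,\ldots,t$.
\item All path cells of stage $j'$ are read in rounds $1,\ldots,t$.
\end{enumerate}

Fix $j,j',t$. Condition on the answers received before round $t$, and on all the tables outside stage $j$. This determines the state $z_j$ and the set of cells requested in rounds $1,\ldots,t$. So it determines whether (a) and (b) hold, and we may suppose that they do. It also determines the map $\Phi$ on states that is computed by stages $j+1,\ldots,j'-1$, for which $z_{j'}=\Phi(z_{j+1})$. The cells of stage $j$ that were not read before round $t$ remain uniform and independent. By~(a), the state $z_{j+1}$ is therefore uniform.

Let $B$ be the set of states whose $\ell$ cells in stage $j'$ are all requested by round $t$. Then $|B|$ is the product, over the $\ell$ tables of that stage, of the number of requested cells. By~(b) and the AM--GM inequality, $|B|\le(M/2)^\ell=2^{L-\ell}$. Put $\gamma(\Phi)=\Pr[\Phi(U)=\Phi(U')]$, for independent uniform states $U$ and $U'$. By the Cauchy--Schwarz inequality, the conditional probability of~(c) is
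\[
  \Pr[\Phi(U)\in B]\le\sqrt{|B|\,\gamma(\Phi)}\le\sqrt{2^{L-\ell}\,\gamma(\Phi)}.
\]

The last expression depends only on $\Phi$, so we may average it over uniformly random tables. Two distinct states address different cells in at least one table. Hence a random stage sends them to the same state with probability exactly $2^{-L}$. Counting also the event $U=U'$, we get $\EE\,\gamma(\Phi)\le(j'-j)2^{-L}\le r2^{-L}$. Jensen's inequality now gives $\Pr[\mathcal E_{j,j',t}]\le\sqrt{r2^{-\ell}}$. There are at most $r^3$ triples $(j,j',t)$, so
\[
  \Pr[\mathcal E]\le r^{7/2}\,2^{-\ell/2}\le2^{-7}<0.01. \qedhere
\]
\end{proof}

\subsection{Communication Model}

In the problem $\chain\circ\IP_b^N$, Alice and Bob hold $x,y\in(\bits^b)^N$ and must compute the value of $\chain$ on the input $\IP_b^N(x,y)$.

\begin{lemma}\label{lem:comm}
There is a constant $\delta>0$ such that the following holds for all sufficiently large $M$, whenever $\ell\ge7\log r+14$ and $b\ge c_0\log N$. Every public-coin protocol that uses at most $\delta r$ rounds, and computes $\chain\circ\IP_b^N$ with probability at least $0.6$ on every input, communicates at least $\delta b r\ell M$ bits.
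\end{lemma}
\begin{proof}
Suppose that a protocol communicates fewer bits. We may assume that the last bit of its transcript is its answer. Since $\delta br\ell M\le2bN$, Fact~\ref{fact:lift} applies. It yields a randomized parallel decision tree that computes $\chain$ with probability at least $0.59$ on every input. The tree has depth $O(\delta r)$ and makes $O(\delta r\ell M+1)$ queries. For small enough $\delta$, these quantities are at most $r/2$ and $r\ell M/8$, respectively.

Fix the coins of the tree so that it succeeds with probability at least $0.59$ on a uniform input. Replace each query to a bit by a read of the cell containing that bit. The resulting algorithm contradicts Lemma~\ref{lem:query}.
\end{proof}

\section{Streaming Lower Bounds}

We now combine the two preceding sections. One further step is needed to handle random order, since Alice and Bob do not get to choose which edges they receive. We split each of their input bits into many XOR shares, so that some share almost surely falls entirely to its owner.

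\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, let $d\le n/2$ and $p\ge1$ be integers, and suppose that $\mu:=\min\{d,\,n/p\}\ge\log^{10}n$. A randomized $p$-pass algorithm for either of the following tasks on simple $n$-vertex graphs needs
\[
  \Omega\left(\frac{n\mu}{p\log^8n}\right)
\]
bits of space, even if the stream is in random order.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Given $d$ and the promise that $\kappa(G)=d$, output a proper $(d+1)$-coloring of $G$.
\item Given $d$, distinguish the case $\kappa(G)\le d$ from the case $\chi(G)\ge d+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal A$ be such an algorithm, using $S$ bits of space. We turn it into a protocol for $\chain\circ\IP_b^N$.

\medskip\noindent\emph{Parameters.}
With $\delta$ as in Lemma~\ref{lem:comm}, put
\[
  r=\lceil(2p+1)/\delta\rceil,\qquad \ell=10\lceil\log n\rceil,\qquad
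  b=\lceil4c_0\log n\rceil,\qquad s=20\lceil\log n\rceil.
\]
For a small constant $\varepsilon>0$, let $W$ be the largest power of two that is at most $\varepsilon n/(p\log^5n)$. Let $k$ be the largest power of two that is at most $\min\{d-2,W\}$, and put $M=kW$. Our assumption on $\mu$ ensures that $r\le n$ and that $k$ and $W$ grow with $n$. Also $L=O(\log^2n)$ and $2bN\le n^4$. The hypotheses of Lemma~\ref{lem:comm} are therefore met.

\medskip\noindent\emph{The graph.}
The players hold $2bN$ bits in all. Represent each of them as the XOR of $s$ \emph{shares}. A share is specified by the following indices: a player, a stage $j\in[r]$, a table $i\in[\ell]$, an address in $[M]$, a position in $[L+1]$ within the cell, a coordinate in $[b]$, and a share number in $[s]$. Fixing all the indices except the address gives $M$ shares, which we arrange as a $k\times W$ table. The number of these tables is
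\[
  h=2r\ell(L+1)bs=O(p\log^5n).
\]

A $(k,W)$-lookup circuit, with one lookup gate per table, computes $\chain\circ\IP_b^N$ from the shares. At stage $j$, it addresses each lookup gate with indices $j,i$ by $z_j^{(i)}$. It takes XORs of the shares, forms the inner products, and takes the XOR over $i$ to obtain $(z_{j+1},e_j)$. At the end it outputs the XOR of the bits $e_j$. This uses $O(h)$ ordinary gates.

Let $G$ be the graph that Theorem~\ref{thm:embed} associates with this circuit and the parameter $d$. It has $d+1+O(hW)$ vertices, which is at most $n$ if $\varepsilon$ is small enough. We add isolated vertices to make the number exactly $n$.

\medskip\noindent\emph{The stream.}
Create one \emph{slot} for each fixed edge of $G$, and two slots for each share, to hold the two edges that it determines. Using public coins, give each slot an independent uniform timestamp in $[0,1]$. The stream lists the edges in order of timestamp. Slots with timestamps below $1/2$ belong to Alice, and the rest belong to Bob.

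For each of the $2bN$ input bits, select the first of its shares whose two slots both belong to the player holding that bit. Each share qualifies independently with probability $1/4$. So the probability that some bit has no qualifying share is at most $n^4(3/4)^s=o(1)$. In that event the players give up.

Otherwise, they set all the unselected shares uniformly at random using public coins. The holder of each bit sets the selected share so that the XOR of the shares equals that bit. Each player now knows the edges in all of his or her own slots.

For any timestamps on which the players do not give up, the shares are uniformly distributed subject to having the correct XORs. This distribution does not depend on the timestamps. Hence, up to statistical distance $o(1)$, the stream is obtained by drawing $G$ from this distribution and then ordering its edges independently and uniformly at random.

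\medskip\noindent\emph{The protocol.}
The players simulate $\mathcal A$ by exchanging its memory state, which takes $2p-1$ messages of $S$ bits each. For task~(ii), Theorem~\ref{thm:embed} shows that the answer of $\mathcal A$ gives the value of the circuit with probability at least $2/3-o(1)$.

For task~(i), Bob checks that the output of $\mathcal A$ is a $(d+1)$-coloring that is proper on his edges. If so, he sends it to Alice, who checks it on hers. They answer $0$ if both checks pass. They answer $1$ if a check fails or if $\mathcal A$ exceeds its space bound. When the circuit outputs $0$, the promise $\kappa(G)=d$ holds, so they are correct with probability at least $2/3-o(1)$. When it outputs $1$, the promise fails, but $G$ has no proper $(d+1)$-coloring, so the checks cannot both pass.

For either task, we have a protocol with at most $2p+1\le\delta r$ rounds that succeeds with probability at least $0.6$ on every input. It communicates $O(pS+n\log n)$ bits. By Lemma~\ref{lem:comm},
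\[
  pS+n\log n=\Omega(br\ell kW)=\Omega\left(\frac{nk}{\log^3n}\right)=\Omega\left(\frac{n\mu}{\log^8n}\right).
\]
Since $\mu\ge\log^{10}n$, the term $n\log n$ is negligible, and the theorem follows.
\end{proof}

\begin{corollary}
A semi-streaming algorithm that $(\kappa+1)$-colors simple graphs of degeneracy $\kappa\le n/2$ needs $\tOm(\min\{\kappa,\sqrt n\})$ passes, even if $\kappa$ is given and the stream is in random order. A semi-streaming algorithm that computes the degeneracy needs $\tOm(\sqrt n)$ passes, again even in random order.
\end{corollary}
\begin{proof}
Suppose that a coloring algorithm uses $O(n\log^an)$ bits, for a constant $a\ge0$, and makes $p\le\min\{\kappa,\sqrt n\}/\log^{a+10}n$ passes. Taking $d=\kappa$, we have $\mu\ge\min\{\kappa,\sqrt n\}\ge p\log^{a+10}n$. Theorem~\ref{thm:main} then requires $\Omega(n\log^{a+2}n)$ bits, a contradiction.

By Fact~\ref{fact:basic}, an algorithm that computes the degeneracy solves task~(ii). The same calculation with $d=\lceil\sqrt n\rceil$ proves the second claim.
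\end{proof}

\end{document}
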